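\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\wg}{\widetilde{\mathfrak g}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wQ}{\widetilde Q}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Total positivity and Bethe roots]{Total positivity and the Bethe roots of
affine Lie algebra--valued connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

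\begin{document}

\begin{abstract}
Masoero, Raimondo and Valeri proved that the spectral determinants attached to the ground
state of the quantum $\mf g$-KdV model satisfy the Bethe Ansatz equations at those zeros
where a certain product does not vanish. For real twists we remove this hypothesis, for
every simple Lie algebra and every real exponent $M>0$, except at the short nodes of $F_4$
when $M<1$. There we remove it for almost all parameters. We also prove that the zeros at
every long node, and so at every node in types $ADE$, are positive and simple, and that the
zeros at the short nodes of $B_n$, $C_n$ and $F_4$ approach the rays predicted by the string
hypothesis. The proofs rest on an oscillation theorem for totally positive loops with one
change of sign.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ODE/IM correspondence, discovered in \cite{DT,BLZ}, produces solutions of Bethe Ansatz
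equations from the spectra of linear differential operators. Let $\mf g$ be a simple Lie
algebra of rank $n$ and dual Coxeter number $h^\vee$. For the ground state of the quantum
$\mf g$-KdV model, scalar operators were proposed in the classical types in \cite{DDMST}, and
the general operator by Feigin and Frenkel \cite{FF}. It is the connection
\begin{equation}\label{eq:L}
\mc L(x,E)=\partial_x+\frac{\ell}{x}+e+p(x,E)\,e_0\,,\qquad p(x,E)=x^{Mh^\vee}-E\,,
\end{equation}
where $e_0,\dots,e_n$ are the positive Chevalley generators of the Langlands dual algebra
${}^L\mf g^{(1)}$, $e=e_1+\dots+e_n$, and $\ell$ is a Cartan element.

Masoero, Raimondo and Valeri \cite{MRV1,MRV2} attached to \eqref{eq:L} entire functions
$Q^{(1)},\dots,Q^{(n)}$. Their main theorem \cite[Theorem 6.5]{MRV2}, stated for
$Mh^\vee\in\mb Z$ and generic $\ell$, gives the $\mf g$-Bethe Ansatz equation
\begin{equation}\label{eq:BA}
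\prod_{j=1}^n\Omega^{\overline C_{ij}\beta_j}\,
\frac{Q^{(j)}(\Omega^{\overline C_{ij}/2}E^*)}{Q^{(j)}(\Omega^{-\overline C_{ij}/2}E^*)}=-1
\end{equation}
at a zero $E^*$ of $Q^{(i)}$, \emph{provided that} $\Pi_i(\Omega^{-D_i/2}E^*)\neq0$, where
\begin{equation}\label{eq:Pi}
\Pi_i(E)=\prod_{j=1}^n\prod_{l=0}^{B_{ij}-1}Q^{(j)}\big(\Omega^{\frac{B_{ij}-1-2l}{2r}}E\big)\,.
\end{equation}
Here $C=2-B$ is the Cartan matrix, $r\in\{1,2,3\}$ is the lacing number, $D_i=1$ at the long
nodes and $D_i=1/r$ at the short ones, and $\overline C_{ij}=D_iC_{ij}$. In the simply-laced
case all nodes are long. Factors with $\overline C_{ij}=0$ are omitted from \eqref{eq:BA}, and
$\Omega$ and the $\beta_j$ are given in \eqref{eq:param} below.

We call the zero $E^*$ \emph{non-degenerate} if $\Pi_i(\Omega^{\pm D_i/2}E^*)\ne0$ for both
signs. The functional relations behind \eqref{eq:BA} have since been explained by
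representation theory \cite{FH}, extended to a larger class of opers \cite{MR}, and recast in
terms of flags and generalized minors \cite{ESV,Ze}. The passage to \eqref{eq:BA}, however, is
still made under a genericity or non-vanishing assumption \cite{MR,Ze}. To verify it one has
to know where the zeros are. For $\mf{sl}_2$ they are the eigenvalues of a self-adjoint
operator, and solutions with positive roots are analysed in detail in \cite{CM}. In higher rank
self-adjointness is in general lost. Dorey, Dunning, Masoero, Suzuki and Tateo
\cite[Section 2]{DDMST} predicted, with numerical support, single roots at the long nodes and
strings of length $r$ at the short nodes. We know of no proof of this picture in general.

Throughout the paper $M>0$ is real, and $\ell$ is real with
\begin{equation}\label{eq:dom}
\alpha_j(\ell)>-1\,,\qquad j=1,\dots,n\,.
\end{equation}
Neither is assumed generic. We put $\vartheta=\pi M/(M+1)$.

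\begin{theorem}\label{thm:zeros}
Let $\mf g$ be any simple Lie algebra.
\begin{enumerate}[i)]
\item If $i$ is a long node, all zeros of $Q^{(i)}$ are real, positive and simple.
\item If $i$ is a short node of $B_n$, $C_n$ or $F_4$, all zeros of $Q^{(i)}$ satisfy
$\vartheta/2<|\arg E|<\pi-\vartheta/2$, and $|\arg E|\to\vartheta/2$ along any sequence of
zeros tending to infinity.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:bethe}
Every zero of every $Q^{(i)}$ is non-degenerate and satisfies the Bethe Ansatz equation, except
possibly when $\mf g=F_4$, the node $i$ is short and $M<1$. In that case there are at most
finitely many degenerate zeros, and there are none if $(M,\ell)$ lies outside a closed set of
measure zero.
\end{theorem}

The Bethe Ansatz equation here is \eqref{eq:BA}, unless $(M+1)/(Mh^\vee)$ is an integer, when it
acquires the explicit exponential factor of Remark \ref{rem:res}. We expect that there are no
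degenerate zeros for $F_4$ either, but we have not proved it. Nor do we prove the string
asymptotics at the short node of $G_2$.

Our substitute for self-adjointness is total positivity in the sense of Lusztig \cite{Lu}. Where
$p>0$, the holonomy of \eqref{eq:L} is a totally positive loop. In type $A$ the consequences of
this are known from oscillation theory \cite{El} and from the theory of totally positive loops
\cite{LP}. The difficulty is that for $E>0$ the potential changes sign. We show that after one
change of sign the highest weight component of the solution at a long node still has only
simple zeros in $x$. The proof deforms a configuration in which all the intersections allowed
by B\'ezout's theorem are real, a strategy familiar from real Schubert calculus \cite{EG}.

The paper is organized as follows. Section \ref{sec:lie} collects the Lie theory, and Section
\ref{sec:L} defines the spectral determinants without genericity assumptions. In Section
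\ref{sec:pos} we treat positive potentials. In Section \ref{sec:sign} we prove the oscillation
theorem, and deduce that every increasing potential has real spectrum at the long nodes.
Theorem \ref{thm:zeros} is proved in Section \ref{sec:zeros}, and Theorem \ref{thm:bethe} in
Section \ref{sec:bethe}.

\subsection*{Parameters}
Let $\rho$ be the Cartan element with $\alpha_j(\rho)=1$ for $j=1,\dots,n$, let $\varpi_j$ be
the fundamental weights of Section \ref{sec:lie}, and put $\nu=\ell+\rho$. For $k\in\mb C$ we set
\begin{equation}\label{eq:param}
\Omega^k=e^{2\ii k\vartheta},\qquad \omega^k=e^{\frac{2\pi\ii k}{h^\vee(M+1)}},\qquad
\gamma^k=e^{\frac{2\pi\ii k}{h^\vee}},\qquad \beta_j=-\frac{\varpi_j(\nu)}{Mh^\vee}\,.
\end{equation}
The sign of $\beta_j$ agrees with \cite{DDMST} and is opposite to the one printed in
\cite{MRV2}. Condition \eqref{eq:dom} says that $\nu$ is strictly dominant. Any real regular
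$\nu$ can be made so by a gauge transformation.

\section{Representations and generalized minors}\label{sec:lie}

\subsection{The representations $V^{(i)}$}
We follow \cite[Section 2]{MRV2}. Thus ${}^L\mf g^{(1)}=\wg^{(r)}$, where $\wg$ is
simply-laced, with nodes $\widetilde I$ and a diagram automorphism $\sigma$ of order $r$, and
$I=\{1,\dots,n\}\subset\widetilde I$ represents the orbits. The orbit sums $e_i,f_i,h_i$ of the
Chevalley generators $\tilde e_j,\tilde f_j,\tilde h_j$ generate the fixed subalgebra $\wg_0$.
Setting the loop variable equal to $1$, we regard $e_0$ as a lowest weight vector of the
$\wg_0$-module $\wg_1=\ker(\sigma-e^{2\pi\ii/r})$. Let $\mf h$ be the \emph{real} span of the
$h_i$, and $\alpha_j$ the weight of $e_j$. Then $\ell,\rho\in\mf h$ and
$\alpha_0(\rho)=1-h^\vee$. Any combination of $e_0,\dots,e_n$ with positive coefficients is
conjugate under $\exp\mf h$ to a positive multiple of $\Lambda=e+e_0$.

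Let $G$ be the simply connected group of $\wg$, with Borel subgroups $B_\pm$ and unipotent
radicals $N_\pm$. Let $L(\varpi_j)$ be its fundamental modules, $v_j$ their highest weight
vectors, and $v_j^*$ the coordinate along $v_j$. For $i\in I$, the module $V^{(i)}_k$ of
\cite[Section 4]{MRV2} is $L(\varpi_i)$ with $e_0$ replaced by $e^{2\pi\ii k}z_ie_0$, for
certain constants $z_i\neq0$, and $V^{(i)}=V^{(i)}_0$. Put
\[
\mc N_i=\Big\{(j,c)\ :\ j\in I,\ c=\tfrac{B_{ij}-1-2l}{2r},\ 0\le l<B_{ij}\Big\}.
\]
Here $c=0$ unless $i$ is short and $j$ is long, and always $|c|<D_j/2$. An eigenvalue is
\emph{maximal} if it is real, simple, and larger than the real part of every other eigenvalue.

\begin{theorem}[{\cite[Propositions 2.5 and 4.5, Theorem 4.7]{MRV2}}]\label{thm:MRV}
Let $i\in I$.
\begin{enumerate}[i)]
\item There is an isomorphism $R_i:V^{(i)}_k\to V^{(i)}_{k+D_i}$ fixing $v_i$.
\item With $e_0$ replaced by $e^{\pi\ii D_i}z_ie_0$, the modules $L(\varpi_j)$ at the
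neighbours of $i$ in $\widetilde I$ become the $V^{(j)}_c$, $(j,c)\in\mc N_i$. There is a
morphism $m_i:\bigwedge^2V^{(i)}_{D_i/2}\to\bigotimes_{\mc N_i}V^{(j)}_c$ sending
$f_iv_i\wedge v_i$ to $\bigotimes v_j$.
\item $\Lambda$ has a maximal eigenvalue $\lambda_i>0$ on $V^{(i)}$, with eigenvector
$\psi^{(i)}$, and the maximal eigenvalue $2\lambda_i\cos(\pi D_i/h^\vee)$ on
$\bigwedge^2V^{(i)}_{D_i/2}$. The vectors $\psi^{(i)}_k=\gamma^{-k\rho}\psi^{(i)}\in V_k^{(i)}$
satisfy
\begin{equation}\label{eq:psialg}
m_i\big(R_i\psi^{(i)}_{-D_i/2}\wedge\psi^{(i)}_{D_i/2}\big)
=\kappa_i\bigotimes_{(j,c)\in\mc N_i}\psi^{(j)}_c\,,\qquad \kappa_i\ne0\,.
\end{equation}
\end{enumerate}
\end{theorem}

The spectrum of $\Lambda$ on $V^{(i)}_k$ is $\gamma^k$ times its spectrum on $V^{(i)}$.

\begin{lemma}\label{lem:cyc}
Let $i\in I$.
\begin{enumerate}[i)]
\item If $\mu\ne\lambda_i$ is an eigenvalue of $\Lambda$ on $V^{(i)}$, then
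$\Re\zeta(\lambda_i-\mu)\ge0$ for $|\arg\zeta|\le\pi D_i/h^\vee$, strictly in the open sector.
\item $\Lambda$ is diagonalizable, the highest and lowest weight components of $\psi^{(i)}$ are
non-zero, and $v_i$ has a non-zero component along $\psi^{(i)}$.
\item There is an antilinear automorphism $J$ of $V^{(i)}$ which fixes $v_i$ and commutes with
$e_0$ and with $e_j,f_j$ for $j\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The isomorphic modules $V^{(i)}_{\pm D_i/2}$ have the two eigenvalues
$\gamma^{\pm D_i/2}\lambda_i$. Their sum is maximal on the exterior square, so no eigenvalue has
larger real part. This gives the inequality on the boundary rays. It is strict for $\zeta>0$,
hence in the open sector.

ii) Take the Hermitian product with $\tilde e_j^\dagger=\tilde f_j$. Then $[e_j,e_k^\dagger]=0$
for $j\ne k$, and $\sum_{j=0}^nb_j[e_j,e_j^\dagger]=0$ for some $b_j>0$. So we may replace
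$\Lambda$ by the normal operator $\sum\sqrt{b_j}\,e_j=e'+\sqrt{b_0}\,e_0$. By Kostant's theorem
\cite[Theorem 1.2]{Ko}, every element of $e'+\operatorname{Lie}B_-$ is conjugate under $N_-$ to
some $e'+H$, with $H$ a Cartan element whose real part is dominant. The eigenvalue
$\varpi_i(H)$ of $e'+H$ has the largest real part, and its eigenvector is $v_i$. Hence
$\psi^{(i)}\in\mb C^*N_-v_i$. By normality $\psi^{(i)}$ is also the maximal eigenvector of the
adjoint, and the same argument gives the lowest component. The last claim follows because the
eigenspaces are orthogonal.

iii) Consider the antilinear automorphism of $\wg$ fixing the Chevalley generators, composed for
$r=3$ with the transposition of the two nodes outside $I$. It conjugates $\sigma$ to
$\sigma^{-1}$, so it preserves $\wg_1$ and multiplies $z_ie_0$ by some $e^{2\pi\ii k}$,
$k\in\mb R$. It induces an antilinear isomorphism $V^{(i)}\to V^{(i)}_k$ fixing $v_i$. Thus
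$\gamma^{-k}\lambda_i$ is an eigenvalue on $V^{(i)}$. The spectrum is invariant under
$\gamma^{D_i}$, so part i) forces $k\in D_i\mb Z$. Compose with a power of $R_i$.
\end{proof}

From now on $v_i^*\psi^{(i)}=1$, so that $J\psi^{(i)}=\psi^{(i)}$.

\subsection{Minors and Schubert varieties}
For $g\in G$ and $i\in\widetilde I$ put
\[
\Delta_i(g)=v_i^*gv_i\,,\qquad \Delta_i^L(g)=v_i^*\tilde e_igv_i\,,\qquad
\Delta_i^R(g)=v_i^*g\tilde f_iv_i\,.
\]
By \cite[Theorem 1.17]{FZ}, $\Delta_i^L\Delta_i^R=-\prod_{j\sim i}\Delta_j$ wherever
$\Delta_i=0$. For $i\in I$ and a loop $U(z)$ built from $\wg_0$ and $ze_0$, \emph{the minors
$\Delta_i,\Delta_i^L,\Delta_i^R$ of $U(z)$ are always computed in $V^{(i)}$}. Call them
$F_i,F_i^L,F_i^R$. By Theorem \ref{thm:MRV} they are functions of $z^{1/D_i}$, and at a zero
$z=e^{\pi\ii D_i}t$ of $F_i$ we have
\begin{equation}\label{eq:pl}
F_i^L(z)F_i^R(z)=-\prod_{(j,c)\in\mc N_i}F_j(e^{2\pi\ii c}t)\,.
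\end{equation}
For loops with real coefficients they are real, by Lemma \ref{lem:cyc} iii).

Two vectors in $L(\varpi_i)$ and $L(\varpi_j)$ are \emph{incident} if they are non-zero multiples
of $gv_i$ and $gv_j$ for one $g\in G$. For adjacent $i,j\in\widetilde I$ let
$Z_{ji}=\overline{B_-s_js_iB_+}$, a subvariety of $G$ of codimension two.

\begin{lemma}\label{lem:bruhat}
We have
\[
\{\Delta_i=\Delta_i^L=0\}=\bigcup_{j\sim i}Z_{ji}\,,\qquad
\{\Delta_i=\Delta_i^R=0\}=\bigcup_{j\sim i}Z_{ij}\,,
\]
and $\{\Delta_i=\Delta_j=0\}=Z_{ij}\cup Z_{ji}$ for $j\sim i$. If $gg'\in Z_{ji}$, then $v_j^*g$
annihilates every vector of $L(\varpi_j)$ incident to $g'v_i$.
\end{lemma}

\begin{proof}
On $B_-wB_+$, the minor $\Delta_i$ vanishes if and only if $w\ge s_i$. Both $\Delta_i$ and
$\Delta_i^L$ vanish if and only if $w\varpi_i\notin\{\varpi_i,s_i\varpi_i\}$, that is,
$w\ge s_js_i$ for some $j\sim i$. Transposition gives the statement for $\Delta_i^R$. Finally
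$s_js_i$ is minimal in its coset modulo the stabilizer of $\varpi_i$, so $Z_{ji}$ is right
invariant under the stabilizer of the line $\mb Cv_i$.
\end{proof}

\section{The connection and its spectral determinants}\label{sec:L}

Let $U_k(x,y)$ be the propagator from $y$ to $x$ of $\mc L(x,E)\Psi=0$ in $V^{(i)}_k$, and
$U=U_0$.

\subsection{Fundamental solutions}
Let $q$ be the sum of those terms in the expansion of $p^{1/h^\vee}$ at infinity which are not
integrable there, and $S$ its termwise primitive. By \cite[Theorem 3.2]{MRV2} there is a unique
solution $\Psi^{(i)}=e^{-\lambda_iS}q^{-\rho}(\psi^{(i)}+o(1))$, $x\to+\infty$, in $V^{(i)}$. It
is entire in $E$, and the asymptotics holds for $|\arg x|<\pi/(2M+2)$. The function
\begin{equation}\label{eq:scal}
\Psi^{(i)}_k(x,E)=\omega^{-k\rho}\Psi^{(i)}(\omega^kx,\Omega^kE)\,,\qquad k\in\mb C\,,
\end{equation}
is a solution in $V^{(i)}_k$. The $\Psi$-system \cite[Theorem 4.8]{MRV2} reads
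\begin{equation}\label{eq:Psi}
m_i\big(R_i\Psi^{(i)}_{k-D_i/2}\wedge\Psi^{(i)}_{k+D_i/2}\big)
=\kappa_i\bigotimes_{(j,c)\in\mc N_i}\Psi^{(j)}_{k+c}\,.
\end{equation}

\begin{remark}\label{rem:res}
If $s=(M+1)/(Mh^\vee)$ is an integer, $S$ contains the term $c_s(E)\log x$ with
$c_s(E)=\binom{1/h^\vee}{s}(-E)^s$, and
$S(\omega^kx,\Omega^kE)=\gamma^k(S(x,E)+kc_s(E)\log\omega)$. Then each $\Psi^{(j)}_k$ in
\eqref{eq:Psi} must be multiplied by $\exp(\lambda_jk\gamma^kc_s(E)\log\omega)$. The same factor
multiplies $Q^{(j)}(\Omega^kE)$ in \eqref{eq:W}, \eqref{eq:QQ} and \eqref{eq:BA}. It never
vanishes, so we suppress it.
\end{remark}

In the proof of \cite[Theorem 3.2]{MRV2}, the gauge transformation $q^\rho$, followed by one
tending to the identity, reduces $\mc L$ to $\partial_x+q\Lambda$ plus an integrable remainder.
By Lemma \ref{lem:cyc} i), ii) and Levinson's theorem,
\begin{equation}\label{eq:lim}
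\Psi^{(i)}_k(x,E)=\lim_{R\to\infty}a_R(k,E)\,U_k(x,R)v_i\,,\qquad |\Re k|<D_i/2\,,
\end{equation}
locally uniformly. The scalars $a_R$ are holomorphic and non-zero, and they are real for $k=0$
and real $E$.

\begin{lemma}\label{lem:inc}
Let $r\le2$ and let $i,j\in I$ be adjacent. Put $c=\pm D_i/2$ if $D_i=D_j$, and $c=0$ if $i$ is
long and $j$ is short. With $e_0$ replaced by $z_ie_0$ we have $L(\varpi_j)\cong V^{(j)}_c$, and
$\Psi^{(j)}_c$ is incident to $\Psi^{(i)}$.
\end{lemma}

\begin{proof}
The isomorphism comes from Theorem \ref{thm:MRV} i), ii). For small real $k$ of a suitable sign,
\eqref{eq:lim} applies to both $\Psi^{(i)}_k$ and $\Psi^{(j)}_{k+c}$, with the same elements of
$G$. Incidence is a closed condition. Let $R\to\infty$ and then $k\to0$.
\end{proof}

\subsection{The flag at the origin}
With $t=-\log x$ and $y=x^{-\rho}\Psi$ the equation becomes
\begin{equation}\label{eq:t}
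\dot y=(\nu+e+x^{h^\vee}p\,e_0)\,y\,,
\end{equation}
and the last term decays exponentially as $t\to+\infty$. By \eqref{eq:dom}, $\varpi_j(\nu)$ is a
maximal eigenvalue of $\nu+e$ on $L(\varpi_j)$, with eigenvector $v_j$. So the covectors
$v_j^*\epsilon^{\ell}U(\epsilon,1)$, $j\in\widetilde I$, have non-zero limits as $\epsilon\to0$,
locally uniformly in $E$. Hence $\epsilon^\ell U(\epsilon,1)$ converges in $N_-\backslash G$. Let
$Y\in G$ represent the limit, and define
\[
Q^{(i)}(E)=\lim_{x\to0}x^{\varpi_i(\ell)}v_i^*\Psi^{(i)}(x,E)=v_i^*Y\Psi^{(i)}(1,E)\,,\qquad
\wQ^{(i)}(E)=v_i^*e_iY\Psi^{(i)}(1,E)\,.
\]
The real entire function $Q^{(i)}$ is the coefficient of the most singular solution at $0$. For
generic dominant $\ell$ it is, up to a constant, the determinant of \cite{MRV2}. We use
$\wQ^{(i)}$ only at the zeros of $Q^{(i)}$, where it does not depend on the choice of $Y$. The
decomposable two-form $\Xi=v_i^*e_iY\wedge v_i^*Y$ is well defined and entire in $E$.

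The limit $Y$ is the same along every ray in the universal cover of $\mb C^*$. Therefore the
scaling \eqref{eq:scal} respects the flag defined by $Y$ in the space of solutions, and the
leading coefficient of $\Psi^{(i)}_k$ is $\omega^{-k\varpi_i(\nu)}Q^{(i)}(\Omega^kE)$. Taking
leading coefficients in \eqref{eq:Psi} with $k=0$ we get, with $\Xi$ computed in
$V^{(i)}_{D_i/2}$,
\begin{equation}\label{eq:W}
\Xi\big(R_i\Psi^{(i)}_{-D_i/2}\wedge\Psi^{(i)}_{D_i/2}\big)=\kappa_i\Pi_i(E)\,.
\end{equation}
At a zero $E^*$ of $Q^{(i)}$, the choices $k=\pm D_i/2$ give
\begin{equation}\label{eq:QQ}
\pm\,\Omega^{\pm\frac12\sum_j\overline C_{ij}\beta_j}\,\wQ^{(i)}(E^*)\,
Q^{(i)}(\Omega^{\pm D_i}E^*)=\kappa_i\,\Pi_i(\Omega^{\pm D_i/2}E^*)\,.
\end{equation}

\section{Positive connections}\label{sec:pos}

Put $x_j(t)=\exp(te_j)$. Let $N_{\ge0}$ be the semigroup generated by the $x_j(t)$ with $j\in I$
and $t\ge0$. Let $N_{>0}$ consist of the products with positive parameters along a reduced word
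for the longest element $w_0$ of the Weyl group of $\wg_0$. This set does not depend on the word,
and $N_{\ge0}N_{>0}N_{\ge0}=N_{>0}$ \cite[Section 2]{Lu}. A vector of $L(\varpi_i)$ is
\emph{totally non-negative} if its line lies in the closure of the $N_{\ge0}$-orbit of the lowest
weight line. An example is $v_i$.

\subsection{A zero-free sector}

\begin{definition}
A \emph{positive holonomy} $U(z)$ is the propagator over a compact interval of
\begin{equation}\label{eq:pos}
\dot y=\Big(H+\sum_{j\in I}c_je_j+zc_0e_0\Big)y\,,
\end{equation}
with piecewise continuous coefficients $H\in\mf h$ and $c_0,\dots,c_n\ge0$.
\end{definition}

\begin{theorem}\label{thm:pos}
Let $U(z)$ be a positive holonomy and let $w\in V^{(i)}$ be totally non-negative. Put
$F=v_i^*U(z)w$ and $F^L=v_i^*e_iU(z)w$, and assume $F(0)\ne0$. Then $F(z)\neq0$ for
$|\arg z|<\pi D_i$. Moreover $F^L/F\ge0$ for $z\ge0$, and $\Im(F^L/F)\ge0$ for
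$0<\arg z<\pi D_i$.
\end{theorem}

\begin{proof}
\emph{Step 1.} Fix a continuous $H:[0,T]\to\mf h$. For $\tau\in[0,1]$ solve
\[
\dot y=(\zeta\Lambda+\tau H)y\,,\qquad y(0)=\psi^{(i)},
\]
and put $\phi_i(\zeta)=v_i^*y(T)$ and $\phi_i^L(\zeta)=v_i^*e_iy(T)$. These are real entire
functions and $\phi_i(0)>0$. We claim that $\phi_i$ has no zeros in the sector
$\Sigma_i=\{|\arg\zeta|\le\pi D_i/h^\vee\}$.

Expand $e^{-\zeta\lambda_iT}y(T)$ in powers of $\tau H$, in an eigenbasis of $\Lambda$. By Lemma
\ref{lem:cyc} i), all exponentials in the iterated integrals are bounded on $\Sigma_i$. By the
Riemann--Lebesgue lemma, those terms which involve an eigenvalue other than $\lambda_i$ tend to
zero as $\zeta\to\infty$ in $\Sigma_i$. The other terms sum to an exponential times $\psi^{(i)}$.
So $e^{-\zeta\lambda_iT}y(T)$ tends to a non-zero multiple of $\psi^{(i)}$, uniformly in $\tau$.
In particular the zeros in $\Sigma_i$ stay in a compact set, and
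$\phi_i^L/\phi_i\to v_i^*\Lambda\psi^{(i)}=\lambda_i$.

For $t>0$, the solution with $\zeta=\gamma^kt$, multiplied by $\gamma^{-k\rho}$, solves the
equation with $\zeta=t$ in $V^{(i)}_k$ and starts at $\psi^{(i)}_k$. Hence \eqref{eq:psialg}
propagates. With $\zeta=\gamma^{D_i/2}t$, its highest component is
\begin{equation}\label{eq:wr}
-2\ii\,\Im\big(\zeta\phi_i^L(\zeta)\overline{\phi_i(\zeta)}\big)
=\kappa_i\,t\prod_{(j,c)\in\mc N_i}\phi_j(\gamma^ct)\,.
\end{equation}
There are no zeros for $\tau=0$. Suppose that $\tau$ is the least value for which some $\phi_i$
vanishes in $\Sigma_i$. By Hurwitz's theorem no $\phi_j$ vanishes in the interior of $\Sigma_j$.
So $\phi_i$ vanishes on the boundary rays, whereas the right side of \eqref{eq:wr} is non-zero
because $|c|<D_j/2$. This contradiction proves the claim.

The function $m=\zeta\phi_i^L/\phi_i$ is real for $\zeta\ge0$, and $m\sim\lambda_i\zeta$ at
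infinity. By \eqref{eq:wr}, $\Im m$ has no zeros on the upper boundary ray, so it is positive
there. By the Phragm\'en--Lindel\"of principle $\Im m\ge0$ in the upper half of $\Sigma_i$. Hence
$m$ is non-decreasing for $\zeta\ge0$, and $m\ge m(0)=0$ there.

\emph{Step 2.} In \eqref{eq:pos} we may remove $H$ by a gauge transformation in $\exp\mf h$. If
the $c_j$ are smooth and positive, then $\sum_{j=0}^nc_je_j$ is a positive multiple of
$a\Lambda a^{-1}$, for a smooth path $a$ in $\exp\mf h$. With $z=\zeta^{h^\vee}$, the gauge
transformation $\zeta^{-\rho}a$ and a change of time lead to Step 1. So the conclusions hold with
$\zeta^{-\rho}a(0)\psi^{(i)}$ in place of $w$.

General $c_j$ are $L^1$-limits of smooth positive ones for which $a(0)=\delta^\rho$ and
$\delta\to0$. By Lemma \ref{lem:cyc} ii), the line of $\zeta^{-\rho}\delta^\rho\psi^{(i)}$ tends
to the lowest weight line. Elements of $N_{\ge0}$ are themselves positive holonomies. Thus $F$ is
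a limit of functions without zeros in the sector, and Hurwitz's theorem applies.
\end{proof}

\subsection{Polynomial loops}
In the Weyl group of $\wg^{(r)}$ fix a translation, represented by the loop $z^\beta$, with
$\beta\in\mf h$ strictly dominant. Each $s_j$, $j\in I$, is a left descent of it, so it has a
reduced word which begins with a reduced word for $w_0$. This word contains all the letters
$0,\dots,n$.

\begin{definition}
A \emph{block} is a product along this word of factors $x_j(t)$, $j\in I$, and $x_0(tz)$, each
with its own parameter $t>0$. A \emph{chain} is a non-empty product of blocks.
\end{definition}

Chains are positive holonomies. They are preserved by positive rescaling of $z$, by conjugation
with $\exp\mf h$, and by left multiplication with $N_{\ge0}$. Each factor of a block lies in the
double coset of $s_j$ with respect to the negative Borel subgroup of the loop group. Since the
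word is reduced, the Bruhat decomposition \cite{Ku} shows that a block has the form
$b(z)z^\beta b'(z)$, where $b,b'$ are polynomial in $z^{-1}$ and $b(\infty),b'(\infty)$ are
$\sigma$-fixed elements of $B_-$. For a chain $u$ of $N$ blocks it follows that, in $V^{(i)}$,
\begin{equation}\label{eq:lead}
\lim_{z\to\infty}z^{-d_i}u(z)=\eta_i\otimes v_i^*\,,\qquad d_i=N\varpi_i(\beta)\,,\qquad
\eta_i\in\mb C^*\,b\,v_i\,,
\end{equation}
with a $\sigma$-fixed $b\in B_-$ independent of $i$. In particular $v_i^*\eta_i\ne0$.

Call a pair $(F,F^\sharp)$ of real polynomials \emph{alternating} if the zeros of $F$ are real
and simple and $F^\sharp/F'$ has the same strict sign at all of them. We shall use the following
principle for pairs in which the degree of $F$ is fixed.
\begin{itemize}
\item[(A)] Alternation is an open condition. In a limit of alternating pairs the zeros of $F$ are
real, and the limit is alternating if $F^\sharp$ vanishes at none of them.
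\end{itemize}
Indeed, consecutive zeros of $F$ carry opposite signs of $F^\sharp$, so they can merge only at a
zero of $F^\sharp$.

\begin{lemma}\label{lem:chain}
Let $u,u'$ be chains, and let $\eta_i'$ be the vector \eqref{eq:lead} of $u'$.
\begin{enumerate}[i)]
\item $F_i=\Delta_i(u(z))$ has degree $d_i$. Its zeros are simple and satisfy $z^{1/D_i}<0$, and
at each of them $F_i^L/(zF_i')>0$ and $F_i^R/(zF_i')<0$.
\item The statements on $F_i$ and $F_i^L$ also hold for $v_i^*u(z)\eta_i'$ and
$v_i^*e_iu(z)\eta_i'$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The degree is given by \eqref{eq:lead}, and the position of the zeros by Theorem
\ref{thm:pos}. At a zero, the factors on the right of \eqref{eq:pl} are positive or come in
non-zero conjugate pairs, so $F_i^LF_i^R<0$. As a rational function of $z^{1/D_i}$, the ratio
$F_i^L/F_i$ has non-negative imaginary part in the upper half-plane. Its poles are therefore
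simple, with negative residues.

ii) The polynomial $v_i^*u(z)\eta_i'$ has degree $d_i$. Its value at $0$ is the leading
coefficient of the minor of the chain $u(0)u'(z)$, which is non-zero. Up to a monomial factor it
is the limit of $\Delta_i(u(z)u'(sz))$ as $s\to+\infty$, so the conclusions of Theorem
\ref{thm:pos} hold for it. Now argue as before, using \eqref{eq:pl} for $u(z)b'$, where
$\eta_j'\in\mb C^*b'v_j$.
\end{proof}

\section{Connections with one change of sign}\label{sec:sign}

\begin{theorem}\label{thm:osc}
Let $u,u'$ be chains.
\begin{enumerate}[i)]
\item If $i$ is long and $z\le0\le z'$, then $\Delta_i$ and $\Delta_i^L$ do not both vanish at
$u(z)u'(z')$.
\item If $r=2$ and $j$ is short, all zeros of $\Delta_j(u(-z)u'(z))$ are purely imaginary.
\end{enumerate}
\end{theorem}

Before the proof we draw the consequence that we need.

\begin{proposition}\label{prop:mono}
Let $i$ be long, let $u_1,\dots,u_N$ be blocks, and let $V_1<\dots<V_N$ be real. The minors
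$\Delta_i$ and $\Delta_i^L$ of $u_1(V_1-E)\cdots u_N(V_N-E)$ form an alternating pair of
polynomials in $E$.
\end{proposition}

\begin{proof}
Replace $V_m$ by $sV_m$, $s\in[0,1]$. The degree is constant by \eqref{eq:lead}, and for $s=0$
the pair is alternating by Lemma \ref{lem:chain}. Let $s>0$ and $E\in\mb R$. If both signs occur
among the $sV_m-E$, the product equals $u(-1)u'(1)$ for two chains, since a block evaluated at
$0$ can be absorbed into $u'$. By Theorem \ref{thm:osc} the two minors do not both vanish.
Otherwise the same follows from Lemma \ref{lem:chain}, as $N_{\ge0}$ fixes $v_i$. Apply (A).
\end{proof}

\subsection{Proof of Theorem \ref{thm:osc} for $r\le2$}
Let $d_i,d_i'$ be the degrees of $u,u'$. For $0<\tau\le1$ consider the product of two chains
\[
g_\tau(z,z')=u(z)\,\tau^{-\rho}u'(z')\tau^{\rho}\,,
\]
and put $P_i=\Delta_i(g_\tau)$, $P_i^L=\Delta_i^L(g_\tau)$ and $P_i^R=\tau\Delta_i^R(g_\tau)$. We
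regard these as forms of bidegree $(d_i,d_i')$ on $\mb P^1\times\mb P^1$. They extend continuously
to $\tau=0$, where they equal $\Delta_i(u)\Delta_i(u')$, $\Delta_i^L(u)\Delta_i(u')$ and
$\Delta_i(u)\Delta_i^R(u')$. Lemma \ref{lem:chain} i) describes $P_i$ on the lines $z=0$,
$z=\infty$ and $z'=0$, and part ii) describes it on $z'=\infty$.

Let $\mc T$ be the set of $\tau\in[0,1]$ such that, for every long $i$,
\begin{align*}
(P_i,P_i^L)&\ne(0,0)\quad\text{on } S_L=[-\infty,0]\times[0,\infty]\,,\\
(P_i,P_i^R)&\ne(0,0)\quad\text{on } S_R=[0,\infty]\times[-\infty,0]\,.
\end{align*}
By Lemma \ref{lem:chain}, $0\in\mc T$, and for every $\tau$ the conditions hold on the boundaries
of the two squares. By compactness $\mc T$ is open. We shall show that $\mc T=[0,1]$.

\emph{Step 1: real intersections.} Let $0<\tau\in\mc T$ and let $i$ be long. As $z'$ runs through
$[0,\infty]$, the polynomial $P_i(\cdot,z')$ vanishes neither at $0$ nor at $\infty$. Starting
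from $z'=0$ and using (A), we see that it always has $d_i$ simple negative zeros. So in $S_L$ the
curve $P_i=0$ consists of $d_i$ disjoint graphs over $z'\in[0,\infty]$. In the same way, starting
from $z=0$ and using $P_i^R$, it consists in $S_R$ of $d_i'$ disjoint graphs over
$z\in[0,\infty]$. A line $z=-tz'$ with $t>0$ meets each of these graphs. Therefore
\begin{equation}\label{eq:real}
P_i(-tz,z)\ \text{ has only real zeros, for all $t>0$ and all long $i$.}
\end{equation}

Now let $i,j$ be adjacent long nodes. When $g_\tau$ is computed in $V^{(i)}$, its $j$-th minor is
$P_j(-z,-z')$. Consider the curves $P_i(z,z')=0$ and $P_j(-z,-z')=0$. For any $\tau>0$ they have
no common component, since they do not meet on the lines $z=0$ and $z'=0$. By B\'ezout's theorem
they have at most $d_id_j'+d_i'd_j$ common points. For $\tau\in\mc T$, the first curve crosses
$S_L$ in $d_i$ disjoint graphs over $z'$, and the second in $d_j'$ disjoint graphs over $z$. Each
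graph of one family meets each graph of the other. This gives $d_id_j'$ points in $S_L$, and
likewise there are $d_i'd_j$ in $S_R$. Hence \emph{all common points of the two curves are real}.

\emph{Step 2: the short nodes.} Let $r=2$, and let $\tau>0$ be any value for which
\eqref{eq:real} holds. We claim that for all $t>0$ and all short $j$, the polynomials
$P_j(-tz,z)$ and $P_j^L(-tz,z)$ form an alternating pair in the variable $z^2$, with negative
zeros.

As $t\to0$, exactly $d_j'$ of the zeros $z$ tend to the zeros of $P_j(0,\cdot)$. For the other
$d_j$, the numbers $-tz$ tend to the zeros of $P_j(\cdot,\infty)$. By Lemma \ref{lem:chain}, for
small $t$ all these zeros are simple, with $z^2<0$, and $P_j^L/(z\frac{d}{dz}P_j)>0$ at each. So
the claim holds for small $t$. Suppose that $t$ is the first value at which it fails. All zeros,
for all short nodes, are still imaginary. At a zero of $P_j(-tz,z)$, the right side of
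\eqref{eq:pl} consists of short minors at a real point and of long minors at imaginary points.
None of them vanishes, by \eqref{eq:real}. Thus $P_j^L\ne0$ there, and (A) gives a contradiction.

\emph{Step 3: $\mc T$ is closed.} Let $\tau_*>0$ be a limit of points of $\mc T$. Then
\eqref{eq:real} holds at $\tau_*$, and so does the conclusion of Step 2. Suppose that
$P_i=P_i^L=0$ at an interior point $\xi$ of $S_L$. By Lemma \ref{lem:bruhat},
$g_{\tau_*}(\xi)\in Z_{ji}$ for a neighbour $j$ of $i$, which belongs to $I$ since $i$ is long. If
$j$ is short, then $P_j(\xi)=0$, contrary to Step 2.

If $j$ is long, then $g_\tau^{-1}(Z_{ji})$ lies in the finite intersection considered in Step 1.
Since $Z_{ji}$ has codimension two, its preimage under the holomorphic map
$(z,z',\tau)\mapsto g_\tau(z,z')$ has dimension at least one at $(\xi,\tau_*)$. This preimage has
a finite fibre over $\tau_*$, so it contains a curve through $(\xi,\tau_*)$ on which $\tau$ is not
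constant. Hence for $\tau\in\mc T$ close to $\tau_*$ there is a point of $g_\tau^{-1}(Z_{ji})$
close to $\xi$. By Step 1 it is real, so it lies in $S_L$. This contradicts $\tau\in\mc T$. The
condition on $S_R$ is treated in the same way, with $Z_{ij}$.

Thus $1\in\mc T$, which gives part i). Steps 1 and 2 then give part ii). \qed

\subsection{Proof of Theorem \ref{thm:osc} for $\mf g$ of type $G_2$}\label{sec:G2}
The long node is $1$, and $V^{(2)}=\bigwedge^2V^{(1)}_{1/2}$. After a positive rescaling of $e_0$,
the matrices of \cite[Section 5.3]{MRV2} act in a basis $w_0,\dots,w_7$ of $V^{(1)}$ by
\begin{align*}
e_1:&\quad w_7\mapsto w_6,\quad w_5\mapsto w_4,\quad w_4\mapsto2w_3,\quad w_0\mapsto w_3,\quad
w_2\mapsto w_1,\\
e_2:&\quad w_6\mapsto w_5,\quad w_3\mapsto w_2,\\
e_0:&\quad w_1\mapsto w_0,\quad w_0\mapsto2w_7,\quad w_4\mapsto w_7,\quad w_2\mapsto w_5,\quad
w_3\mapsto w_6,
\end{align*}
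all other images being zero. In terms of the standard basis used there, $w_1,\dots,w_7$ are
$\frac12u_1,\frac12u_2,\frac12u_3,\frac12u_4+u_5,u_6,u_7,u_8$. They span the $7$-dimensional
$\wg_0$-module, and we take $v_1=w_1$. We write $y_0,\dots,y_7$ for the coordinates of $y$.

Let $N^-_{\ge0}$ be generated by the $\exp(tf_j)$, $t\ge0$, and let $K$ be the closure of
$\mb R_{>0}N^-_{\ge0}w_1$. We use two facts from \cite[Section 8]{Lu}. The non-negative part of the
flag variety is the closure of the $N^-_{\ge0}$-orbit of the highest flag, and also of the
$N_{\ge0}$-orbit of the lowest flag. Moreover $N_{>0}$ maps it into the open $N_-$-orbit. Hence
each non-zero $y\in K$ divides a totally non-negative bivector $y\wedge y'\in V^{(2)}$, and
$v_2^*a(y\wedge y')\ne0$ for $a\in N_{>0}$. Define
\[
X=\{x_0(t)y\ :\ t\ge0,\ y\in K,\ y_1>0\}\,.
\]
The coordinates of a vector of $X$ are non-negative, and $t$ is the ratio $y_0/y_1$ of two of
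them. So $X$ is closed in $\{y_1>0\}$.

\begin{lemma}\label{lem:X}
The set $X$ is preserved by \eqref{eq:pos} for $z\ge0$. For $z\le0$, a solution starting in $X$
remains in $X$ until it meets $K$.
\end{lemma}

\begin{proof}
Clearly $X$ is preserved by $\exp\mf h$ and by $x_0(s)$, $s\ge0$. It is preserved by $N^-_{\ge0}$,
which commutes with $e_0$. Let $j\in\{1,2\}$ and $s\ge0$. By density it suffices to apply $x_j(s)$
to vectors $a\,x_0(t)w_1$ with $a\in N^-_{\ge0}$. The relations of $SL_2$ give
$x_j(s)a\in N^-_{\ge0}\exp(\mf h)\,x_j(s')$ with $s'\ge0$, so we may assume $a=1$. Now
$x_0(t)w_1=w_1+tw_0+t^2w_7$ is fixed by $x_2(s)$, and
\[
x_1(s)x_0(t)w_1=x_0(t)(w_1+st\,w_3)\,.
\]
The vector $w_1+st\,w_3$ is the limit of $\exp(stf_2/\delta)\exp(\delta f_1)w_1$ as $\delta\to0$,
so it lies in $K$. Thus $X$ is preserved by all $x_j(s)$, $s\ge0$. For $s<0$, the map $x_0(s)$
keeps a vector in $X$ as long as $y_0\ge0$, and $X\cap\{y_0=0\}\subset K$. Both statements follow
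from Trotter's product formula, since $y_1$ cannot tend to zero while $y_2\ge0$.
\end{proof}

To prove the theorem, note that $u'(z')w_1\in X$, and apply the factors of $u(z)$ from right to
left. If the vector stays in $X$, then $\Delta_1>0$. Otherwise it passes through some $y\in K$
during a factor $x_0$. The remaining product is a positive holonomy in $V^{(2)}$, because the
sign of $e_0$ is reversed there, and its constant term lies in $N_{>0}$. By Theorem \ref{thm:pos}
the image of $y\wedge y'$ has a non-zero coordinate along $w_1\wedge w_2$. So the coordinates
$y_1,y_2$ of the image of $y$, which are $\Delta_1$ and $\Delta_1^L$, do not both vanish. \qed

\section{The zeros of the spectral determinants}\label{sec:zeros}

We now prove Theorem \ref{thm:zeros}. By Section \ref{sec:L}, for $|\Re k|<D_i/2$ the function
$Q^{(i)}(\Omega^kE)$ is the locally uniform limit of $\Delta_i(U_k(\epsilon,R))$, multiplied by
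holomorphic factors without zeros, as $\epsilon\to0$ and $R\to\infty$. Remove $\ell/x$ by the gauge
transformation $x^\ell$ and subdivide $[\epsilon,R]$. Since a block contains every letter,
Trotter's formula shows that $\epsilon^\ell U_k(\epsilon,R)R^{-\ell}$ is a limit of products
\begin{equation}\label{eq:approx}
u_1\big(z(V_1-E)\big)\cdots u_N\big(z(V_N-E)\big)\,,\qquad z=e^{2\pi\ii k}.
\end{equation}
Here the $u_m$ are blocks, and $V_1<\dots<V_N$ are values of $x^{Mh^\vee}$.

\subsection{Location}\label{sec:loc}
Let $E\le0$. Then $U_k(x,R)$ is a positive holonomy. By Theorem \ref{thm:pos} and \eqref{eq:lim},
the function $\varphi=x^{\varpi_i(\ell)}v_i^*\Psi^{(i)}$ and its derivative
$\varphi'=-x^{\varpi_i(\ell)}v_i^*e_i\Psi^{(i)}$ satisfy $\varphi\varphi'\le0$. As $\varphi>0$ for
large $x$, it is positive and non-increasing. Hence $Q^{(i)}(E)>0$. Theorem \ref{thm:pos} and
Hurwitz's theorem in the variable $k$ now show that, for every $i$,
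\[
Q^{(i)}(E)\ne0\quad\text{for } |\arg(-E)|<D_i\vartheta\,.
\]

If $i$ is long, Proposition \ref{prop:mono} and Hurwitz's theorem show that all zeros of $Q^{(i)}$
are real. So they are positive.

Let $r=2$, let $i$ be short, and fix $E>0$. The products \eqref{eq:approx} then have the form
$u(-z)u'(z)$. By Theorem \ref{thm:osc} ii), $Q^{(i)}(\Omega^kE)\neq0$ for $|\Re k|<1/4$. It remains
to exclude the boundary rays. If $Q^{(i)}(\Omega^{1/4}E)=0$ for a real $E\neq0$, then also
$Q^{(i)}(\Omega^{-1/4}E)=0$, and conversely. In that case \eqref{eq:W} gives $\Pi_i(E)=0$. This is
impossible, since the short determinants have no real zeros and the long ones have no others.
Hence $\vartheta/2<|\arg E|<\pi-\vartheta/2$ at every zero.

\subsection{Simplicity}

\begin{lemma}\label{lem:tilde}
If $i$ is long, then $\wQ^{(i)}(E^*)\ne0$ at every zero $E^*$ of $Q^{(i)}$.
\end{lemma}

\begin{proof}
Suppose first that $r\le2$ and $\wQ^{(i)}(E^*)=0$. By Lemmas \ref{lem:bruhat} and \ref{lem:inc},
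either $Q^{(j)}(\Omega^{1/2}E^*)=0$ for a long neighbour $j$, or $Q^{(j)}(E^*)=0$ for a short one.
As $E^*>0$, both contradict Section \ref{sec:loc}.

Let $r=3$, and let $x_*>0$ be the zero of $p(x,E^*)$. The argument of Section \ref{sec:loc} gives
$\varphi(x_*)>0$, so $\Psi^{(1)}(x_*)\in X$ by \eqref{eq:lim} and Lemma \ref{lem:X}. If
$\Psi^{(1)}(x)$ stayed in $X$ for all $x<x_*$, then $\varphi$ would be non-increasing there and
$Q^{(1)}(E^*)$ would be positive. So $y=\Psi^{(1)}(x')\in K$ for some $0<x'\le x_*$. Continue
$y\wedge y'$ to $(0,x')$, where the equation is positive in $V^{(2)}$. By Theorem \ref{thm:pos},
its highest component, multiplied by $x^{\varpi_2(\ell)}$, is non-zero, and its modulus does not
decrease as $x\to0$. Thus $\Xi$ does not vanish on a plane of solutions containing $\Psi^{(1)}$.
This means that $\wQ^{(1)}(E^*)\ne0$.
\end{proof}

Suppose that $E^*$ is a multiple zero at a long node. Split \eqref{eq:approx}, with $z=1$, at
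$x=1$. The left part converges to $Y$ in $N_-\backslash G$, and the right part, applied to $v_i$
and rescaled by a real factor, converges to $\Psi^{(i)}(1,E)$. By Hurwitz's theorem, two
consecutive zeros of the minor $\Delta_i$ tend to $E^*$. At a zero of $\Delta_i$, the minor
$\Delta_i^L$ is invariant under left multiplication by $N_-$. So its rescaled values at both zeros
tend to $\wQ^{(i)}(E^*)\neq0$. But they have opposite signs, by Proposition \ref{prop:mono}. This
contradiction proves Theorem \ref{thm:zeros} i).

\subsection{Large zeros at the short nodes}\label{sec:large}
Let $r=2$ and let $i$ be short. Suppose that zeros $E_m\to\infty$ satisfy
$\arg E_m\to\theta\in(\vartheta/2,\pi)$. Choose $k<1/4$ so close to $1/4$ that
$2\pi k+\theta-2k\vartheta-\pi>-\pi/2$. The solution $\Psi^{(i)}_k(x,\Omega^{-k}E_m)$ has leading
coefficient zero at the origin. It solves the equation in $V^{(i)}$ with potential
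\[
p_m(x)=e^{2\pi\ii k}\big(x^{Mh^\vee}-\Omega^{-k}E_m\big)\,.
\]
For large $m$ and all $x>0$, the argument of $p_m$ stays in a compact subset of $(-\pi/2,\pi/2)$,
while $|p_m|\ge c|E_m|$ and $|p_m'/p_m|\le C/x$. The gauge transformation $p_m^{\rho/h^\vee}$ turns
the connection into $\partial_x+p_m^{1/h^\vee}\Lambda+O(1/x)$. Put $s=|E_m|^{1/h^\vee}x$. By Lemma
\ref{lem:cyc} i), for every large $s_0$ a cone of aperture $O(1/s_0)$ about $\psi^{(i)}$ is
invariant as $s$ decreases to $s_0$. Our solution lies in this cone for large $x$. So its direction
is within $O(1/s)$ of $\psi^{(i)}$, uniformly in $m$.

In the variable $s$, and in the gauge $|E_m|^{\rho/h^\vee}$, the potential is $p_m/|E_m|$. It tends
to a constant $z$ with $|\arg z|<\pi/2$, uniformly for bounded $s$. After normalization, a
subsequence of our solutions converges to a non-zero solution with the constant potential $z$. The
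limit is subdominant, by the estimate on its direction, and its leading coefficient at the origin
is zero. But the first paragraph of Section \ref{sec:loc} applies unchanged to a constant
potential, and shows that this coefficient is non-zero for $|\arg z|<\pi/2$. This completes the
proof of Theorem \ref{thm:zeros}. The argument also works if $(M,\ell)$ depends on $m$ and
converges, so the conclusion is locally uniform in the parameters. \qed

\section{The $\mf g$-Bethe Ansatz}\label{sec:bethe}

At a non-degenerate zero we can divide the two identities \eqref{eq:QQ}, as in \cite{MRV2}. The
quotient $\Pi_i(\Omega^{D_i/2}E^*)/\Pi_i(\Omega^{-D_i/2}E^*)$ telescopes to
\[
\prod_{j\ne i}\frac{Q^{(j)}(\Omega^{-\overline C_{ij}/2}E^*)}
{Q^{(j)}(\Omega^{\overline C_{ij}/2}E^*)}\,,
\]
and \eqref{eq:BA} follows, with all numerators and denominators non-zero. So we have to prove
non-degeneracy.

\subsection{Factors involving a long node}
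If $i$ is long, then $E^*>0$ and $\Omega^{\pm1}E^*$ is not positive. By Theorem \ref{thm:zeros}
and Lemma \ref{lem:tilde} the left side of \eqref{eq:QQ} is non-zero. Thus $E^*$ is
non-degenerate.

Let $i$ be short, with a long neighbour $j$. If $E=\Omega^{\pm1/2}E^*$ were a zero of $Q^{(j)}$, it
would be degenerate, since $Q^{(i)}(\Omega^{\mp1/2}E)=0$. For $r=2$ the only other factor of
$\Pi_i(\Omega^{\pm1/4}E^*)$ coming from $j$ is $Q^{(j)}(E^*)$. It is non-zero because $E^*$ is not
real.

For $r=3$ the other factors are $Q^{(1)}(\Omega^{\pm1/6}E^*)$. By complex conjugation it suffices
to exclude that $E=\Omega^{-1/6}E^*$ is a zero of $Q^{(1)}$. If it is, then $E>0$ and
$Q^{(2)}(\Omega^{1/2}E)\ne0$. So \eqref{eq:QQ}, with the upper sign, gives $\wQ^{(2)}(E^*)=0$. The
same holds at the conjugate zero $\Omega^{-1/6}E$. Thus at $E$ both vectors in \eqref{eq:W} lie in
the kernel of the decomposable form $\Xi$, and the left side of \eqref{eq:W} vanishes to second
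order. But $\Pi_2$ has a simple zero at $E$, by Theorem \ref{thm:zeros} i).

This proves Theorem \ref{thm:bethe} in types $A$, $D$, $E$, $B_n$ and $G_2$.

\subsection{Adjacent short nodes}\label{sec:short}
In types $C_n$ and $F_4$ it remains to exclude
$Q^{(i)}(E)=Q^{(j)}(\Omega^{\pm1/4}E)=0$ for adjacent short nodes $i,j$. Assume that this happens.
By Lemma \ref{lem:inc} there is $g\in G$ such that $gv_i$ and $gv_j$ are proportional to
$\Psi^{(i)}(1,E)$ and $\Psi^{(j)}_{\pm1/4}(1,E)$. Then $Yg\in Z_{ji}\cup Z_{ij}$. The scaling
\eqref{eq:scal} respects the flag at the origin, so we may interchange $i$ and $j$, replacing $E$
by $\Omega^{\pm1/4}E$. Hence we can assume that
\begin{equation}\label{eq:bad}
Yg\in Z_{ji}\,.
\end{equation}
By Theorem \ref{thm:zeros} ii), $E$ is not real.

\subsection{Proof of Theorem \ref{thm:bethe} for $\mf g$ of type $C_n$}
We use a complex version of the number of sign changes, the discrete Lyapunov function of cyclic
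systems \cite{El,MPS}. Here $\wg=\mf{so}_m$ with $m=2n+2$, and $L(\varpi_i)=\bigwedge^i\mb C^m$ for
$i<n$. Take a basis $w_b$, $b\in\mb Z/m$, in which $w_0$ is $\wg_0$-invariant, $ew_{b+1}=w_b$ for
$1\le b\le2n$, and $z_ie_0$ sends $w_1$ to $\kappa w_0$ and $w_0$ to $\kappa w_{m-1}$. The
quadratic form pairs $w_b$ with $w_{-b}$. The eigenvalues of $\Lambda$ on $\mb C^m$ are the $m$-th
roots of $\kappa^2$, so the existence of a maximal eigenvalue on $V^{(i)}$ gives
$(-1)^{i-1}\kappa^2>0$. Equation \eqref{eq:t} becomes
\[
\dot y_b=a_by_b+c_by_{b+1}\,,\qquad c_1=\dots=c_{2n}=1\,,\qquad
c_0=c_{m-1}=\kappa x^{h^\vee}p\,,
\]
with $a_1>\dots>a_{m-1}$ and $a_{-b}=-a_b$. For a vector without zero components put
\[
\theta_b=\arg(c_by_{b+1}/y_b)\in(-\pi,\pi]\,,\qquad \Theta(y)=\sum_b|\theta_b|\,.
\]
With $\varrho_b=|c_by_{b+1}/y_b|$ we have $\frac{d}{dt}\arg y_b=\varrho_b\sin\theta_b$. So, almost
everywhere,
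\[
\tfrac{d}{dt}|\theta_b|\le\big|\tfrac{d}{dt}\arg c_b\big|
+\varrho_{b+1}|\sin\theta_{b+1}|-\varrho_b|\sin\theta_b|\,,
\]
and summation gives $\dot\Theta\le2|\frac{d}{dt}\arg p|$. Solutions without zero components on a
given compact interval are dense. Hence the integrated inequality holds as soon as $\Theta$ is
defined at the two ends.

By \eqref{eq:lim}, $\Psi^{(i)}$ represents an $i$-dimensional space $W$ of solutions. It is the
limit of the spaces of solutions supported on $w_1,\dots,w_i$ at $x=R$. Likewise $W^\perp$ is the
limit of those supported on $w_0,\dots,w_{m-1-i}$. Let $d=i$ or $d=m-i$, respectively. A vector
supported on $d$ consecutive indices is a limit of vectors without zero components for which
$\theta_b=0$ at the other indices. The remaining $d$ angles add up to $(d-1)\pi+2\arg p(R)$ modulo
$2\pi$. Therefore the numbers $\pi-|\theta_b|$ at these indices add up to at least
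$\pi-2|\arg p(R)|$. Since $\arg p$ moves monotonically from $0$ at infinity to $\arg(-E)$ at the
origin, every $y$ in $W$, respectively in $W^\perp$, satisfies
\begin{equation}\label{eq:TV}
\Theta(y)\le(d-1)\pi+2|\arg(-E)|<(d+1)\pi
\end{equation}
wherever $\Theta$ is defined.

The first $j$ rows of $Y$ span the dual solutions which are $O(e^{-a_jt})$ as $t\to+\infty$, and
their annihilator consists of the solutions which are $o(e^{a_jt})$. If $j=i+1$, condition
\eqref{eq:bad} implies that $W$ meets this annihilator. So $W$ contains a non-zero
$y=o(e^{a_{i+1}t})$. If $j=i-1$, it implies that a non-zero combination of these rows annihilates
$W$. So $W^\perp$ contains a non-zero $y=O(e^{-a_{i-1}t})$.

No component of $y$ vanishes identically, since the system is cyclic. Each has a convergent
Frobenius expansion at $x=0$ in real powers of $x$ and bounded powers of $\log x$. If $a$ is the
leading exponent of $y_b$ in $t$, then $c_by_{b+1}/y_b=\dot y_b/y_b-a_b\to a-a_b$. In each of the
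two cases this limit is negative for at least $d+1$ indices $b$. Hence
$\liminf\Theta(y)\ge(d+1)\pi$, contrary to \eqref{eq:TV}. \qed

\subsection{Proof of Theorem \ref{thm:bethe} for $\mf g$ of type $F_4$}
By Lemmas \ref{lem:bruhat} and \ref{lem:inc}, condition \eqref{eq:bad} gives
\begin{equation}\label{eq:pair}
Q^{(j)}(\Omega^{1/4}E)=Q^{(j)}(\Omega^{-1/4}E)=0\,.
\end{equation}
The arguments of these two zeros differ by $\vartheta$. By Theorem \ref{thm:zeros} ii), zeros in
opposite half-planes are separated by an angle greater than $\vartheta$, and zeros in the same
half-plane by an angle less than $\pi-\vartheta$. If $M\ge1$, then $\pi-\vartheta\le\vartheta$, so
\eqref{eq:pair} is impossible. For any $M$, Section \ref{sec:large} confines the solutions of
\eqref{eq:pair} to a disc, locally uniformly in $(M,\ell)$. So there are finitely many degenerate
zeros.

Finally, $Y$ depends holomorphically on $(E,M,\ell)$ near real parameters. So does the line of
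$\Psi^{(j)}(1,E)$. Indeed, in the variable $x^{M+1}$ and the gauge $x^{M\rho}$, the coefficient of
the equation tends to $\Lambda/(M+1)$ at infinity, uniformly for nearby complex parameters. Thus
the zeros of $Q^{(j)}$ in a suitable disc are those of a monic polynomial with coefficients
analytic in $(M,\ell)$. The set of parameters for which \eqref{eq:pair} has a solution is then
locally the zero set of a resultant. It is a closed real analytic subset of a connected parameter
space, and it does not meet $\{M\ge1\}$. Therefore it has measure zero. \qed

\begin{thebibliography}{99}

\bibitem{BLZ} V. Bazhanov, S. Lukyanov, A. Zamolodchikov, \emph{Spectral determinants for
Schr\"odinger equation and $Q$-operators of conformal field theory}, J. Stat. Phys. 102 (2001),
567--576.

\bibitem{CM} R. Conti, D. Masoero, \emph{On solutions of the Bethe Ansatz for the Quantum KdV
model}, Comm. Math. Phys. (2023), arXiv:2112.14625.

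\bibitem{DDMST} P. Dorey, C. Dunning, D. Masoero, J. Suzuki, R. Tateo, \emph{Pseudo-differential
equations, and the Bethe Ansatz for the classical Lie algebras}, Nuclear Phys. B 772 (2007),
249--289.

\bibitem{DT} P. Dorey, R. Tateo, \emph{Anharmonic oscillators, the thermodynamic Bethe ansatz and
nonlinear integral equations}, J. Phys. A 32 (1999), L419--L425.

\bibitem{ESV} S. Ekhammar, H. Shu, D. Volin, \emph{Extended systems of Baxter $Q$-functions and
fused flags I: simply-laced case}, arXiv:2008.10597.

\bibitem{El} U. Elias, \emph{Oscillation theory of two-term differential equations}, Kluwer, 1997.

\bibitem{EG} A. Eremenko, A. Gabrielov, \emph{An elementary proof of the B. and M. Shapiro
conjecture for rational functions}, in: Notions of positivity and the geometry of polynomials,
Birkh\"auser, 2011.

\bibitem{FF} B. Feigin, E. Frenkel, \emph{Quantization of soliton systems and Langlands duality},
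Adv. Stud. Pure Math. 61 (2011), 185--274.

\bibitem{FZ} S. Fomin, A. Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer.
Math. Soc. 12 (1999), 335--380.

\bibitem{FH} E. Frenkel, D. Hernandez, \emph{Spectra of quantum KdV Hamiltonians, Langlands
duality, and affine opers}, Comm. Math. Phys. 362 (2018), 361--414.

\bibitem{Ko} B. Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. 48
(1978), 101--184.

\bibitem{Ku} S. Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory},
Birkh\"auser, 2002.

\bibitem{LP} T. Lam, P. Pylyavskyy, \emph{Total positivity in loop groups I: whirls and curls},
Adv. Math. 230 (2012), 1222--1271.

\bibitem{Lu} G. Lusztig, \emph{Total positivity in reductive groups}, in: Lie theory and geometry,
Progr. Math. 123, Birkh\"auser, 1994, 531--568.

\bibitem{MPS} J. Mallet-Paret, H. Smith, \emph{The Poincar\'e--Bendixson theorem for monotone
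cyclic feedback systems}, J. Dynam. Differential Equations 2 (1990), 367--421.

\bibitem{MR} D. Masoero, A. Raimondo, \emph{Feigin--Frenkel--Hernandez opers and the $QQ$-system},
Comm. Math. Phys. (2024), arXiv:2312.01955.

\bibitem{MRV1} D. Masoero, A. Raimondo, D. Valeri, \emph{Bethe Ansatz and the spectral theory of
affine Lie algebra-valued connections I. The simply-laced case}, Comm. Math. Phys. 344 (2016),
719--750.

\bibitem{MRV2} D. Masoero, A. Raimondo, D. Valeri, \emph{Bethe Ansatz and the spectral theory of
affine Lie algebra-valued connections II. The non simply-laced case}, Comm. Math. Phys. 349
(2017), 1063--1105. References are to the version arXiv:1511.00895.

\bibitem{Ze} A. Zeitlin, \emph{Differential monodromy, $q$-opers, and universal
$(G,q)$-Wronskians}, arXiv:2611.13446.

\end{thebibliography}

\end{document}
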